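\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\hor}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Algebraicity via the maximum principle]{Algebraicity of singular Riemannian foliations in spheres via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of the theorem of Lytchak and Radeschi that a singular Riemannian foliation of a round sphere with closed leaves consists of fibers of a polynomial map.
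\end{abstract}

\maketitle

\section{Introduction}
The orbits of a compact group of orthogonal transformations are separated by finitely many invariant polynomials. M\"unzner \cite{Mun} found that isoparametric hypersurfaces in spheres are level sets of polynomials too, although they need not be orbits \cite{FKM}. Singular Riemannian foliations include the orbit decompositions of connected groups of isometries, the isoparametric families, and many other inhomogeneous examples \cite{Rad}. Lytchak and Radeschi showed that algebraicity persists in this generality \cite[Theorem 1.1]{LR}:

\begin{thm}\label{T:main}
For every singular Riemannian foliation $\fol$ of the round sphere $\sphere^n$ with closed leaves there is a polynomial map $\rho:\RR^{n+1}\to\RR^k$ such that each leaf of $\fol$ is a fiber of $\rho$. Moreover, $\rho$ induces a homeomorphism from $\sphere^n/\fol$ onto $\rho(\sphere^n)$.
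\end{thm}

The proof in \cite{LR} has two substantial ingredients. The first is that the principal leaves have basic mean curvature. This is taken from \cite{AR}, where an argument of \cite{GW} is combined with the index formula and the structure theory of quotients from \cite{LT}. The second is that averaging over the leaves preserves smoothness. This is clear on the principal stratum, and it is carried across the other strata by a Lipschitz estimate, a removable singularity theorem and elliptic bootstrapping. The later extensions of Theorem \ref{T:main} to manifold submetries of spheres \cite{MR20} and of compact normal homogeneous spaces \cite{LMR} follow the same two steps.

The proof given here involves neither averaging nor strata, and it quotes no result from the theory of foliations. Its main step is the following statement, in which a function is called \emph{basic} if it is constant on each leaf.

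\begin{thm}\label{T:harmonic}
Let $\fol$ be as in Theorem \ref{T:main}. Let $u$ be continuous on the closed unit ball of $\RR^{n+1}$ and harmonic in its interior. If $u|_{\sphere^n}$ is basic, then $u(rp)=u(rq)$ whenever $0\le r\le 1$ and $p,q$ lie in the same leaf of $\fol$.
\end{thm}

The required polynomials are then found among the Taylor terms of the harmonic extensions of the distance functions to the leaves. To prove Theorem \ref{T:harmonic}, we apply the maximum principle to $u(x)-u(y)$, where $x$ and $y$ run through a common leaf. This calls for a comparison of the geometry of that leaf at $x$ and at $y$, which we obtain from one remark: a function vanishing on a Lagrangian submanifold has a Hamiltonian field tangent to it. The argument is the same for singular and for regular leaves. Beyond calculus on submanifolds, we only use the solvability of the Dirichlet problem in a ball, the analyticity of harmonic functions, and Hilbert's basis theorem.

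Several ingredients have precedents. Leaf-preserving isometries between normal spaces, as in Proposition \ref{P:transport}, were constructed in \cite[Section 3.2]{MR19} from Molino's linearized vector fields \cite{Mol} and the equifocality theorem \cite{AT}, \cite{LT}. For principal leaves, the equality of principal curvatures in that proposition is the result of \cite{GW}, \cite{AR} mentioned above; like these papers, we detect principal curvatures through focal multiplicities. Vector fields tangent to the leaves are treated as Hamiltonians in \cite{NS}. Maximum principles for functions of two points are a standard tool, cf.\ \cite{AC}, \cite{Bre}. The final passage to finitely many polynomials is the argument of \cite[Theorem 2.4.8]{DK}, used for the same purpose in \cite{LMR}. What appears to be new is the derivation of Proposition \ref{P:transport} for all leaves directly from the definition, and the replacement of averaging by the maximum principle. Since the proof uses vector fields tangent to the leaves, it does not cover the manifold submetries of \cite{MR20} and \cite{LMR}.

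\section{Preliminaries}
Throughout, $\fol$ is a singular Riemannian foliation of $\sphere^n$ with closed leaves, cf.\ \cite{Mol}, \cite{LR}. Thus $\fol$ partitions $\sphere^n$ into compact connected smooth submanifolds, the leaves, with two properties. The distance function to any leaf is basic (\emph{equidistance}), and every vector tangent to a leaf extends to a smooth vector field tangent to all leaves.

We work in $V=\RR^{n+1}$, and from now on a \emph{leaf} is any set $rL$ with $L\in\fol$ and $r\geq0$. We write $L_x$ for the leaf through $x\in V$ and $\nu_x\subset V$ for its normal space at $x$. These leaves are again equidistant, because
\[
\dist(rp,sL)^2=r^2+s^2-2rs\cos \dist_{\sphere^n}(p,L)\qquad\text{for } p\in\sphere^n,\ L\in\fol .
\]
Hence the set of pairs $(x,y)$ with $y\in L_x$ is closed: if such pairs $(x_i,y_i)$ converge to $(x,y)$, then $\dist(y_i,L_x)=\dist(x_i,L_x)\to0$.

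Call a vector field on $V$ \emph{vertical} if it is smooth, compactly supported and tangent to all leaves. Extending fields from $\sphere^n$ radially and cutting them off, we see that every vector tangent to a leaf is a value of a vertical field. Therefore the group generated by the flows of vertical fields has open orbits in each leaf, and so it acts transitively on each leaf.

We recall why a line which is normal to one leaf is normal to all leaves it meets:
\begin{equation}\label{E:transnormal}
v\in\nu_x\quad\Longrightarrow\quad v\in\nu_{x+tv}\ \text{ for all } t\in\RR .
\end{equation}
The set of $t$ with $v\in\nu_{x+tv}$ is closed, being defined by the equations $\scal{X(x+tv),v}=0$ with $X$ vertical. If it contains $t_0$ and $t$ is near $t_0$, then $x+t_0v$ is the point of its leaf closest to $x+tv$. By equidistance, the segment joining these two points is a shortest connection between their leaves, so it is normal to both. Thus the set is also open, and \eqref{E:transnormal} follows.

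For $v\in\nu_x$, let $A_{x,v}$ be the shape operator of $L=L_x$, defined by $\scal{A_{x,v}a,a'}=\scal{\mathrm{II}(a,a'),v}$ for $a,a'\in T_xL$. Let $e_i$ be an orthonormal basis of $\nu_x$, and let $\Delta^L$ be the Laplacian of $L$, which is zero if $L$ is a point. If $f$ is a smooth function near $x$ whose gradient $\xi=\nabla f(x)$ lies in $\nu_x$, then the Hessian of $f|_L$ at $x$ is $\nabla^2f(a,a)+\scal{A_{x,\xi}a,a}$. Taking traces,
\begin{equation}\label{E:laplace}
\Delta f(x)=\Delta^Lf(x)-\tr A_{x,\xi}+\sum_i\nabla^2 f(x)(e_i,e_i).
\end{equation}

\section{Harmonic extension of basic functions}
\subsection{Lagrangian submanifolds}
Equip $V\times V$ with the symplectic form
\[
\omega\big((a,b),(a',b')\big)=\scal{a,b'}-\scal{b,a'} .
\]
A smooth function $h(x,v)$ has the Hamiltonian field $Z_h=(\nabla_vh,-\nabla_xh)$, which satisfies $\omega(Z_h,\cdot)=dh$. Put $\hor=\{(x,v): v\in\nu_x\}$, and for each leaf $L$ consider the two subsets
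\[
N_0(L)=\{(x,v)\in\hor: x\in L\},\qquad N_1(L)=\{(x,v)\in\hor: x+v\in L\}.
\]
The first is the normal bundle of $L$. It is a closed submanifold of dimension $\dim V$, and by the Weingarten equation
\begin{equation}\label{E:tangent}
T_{(x,v)}N_0(L)=\{(a,b): a\in T_xL,\ b+A_{x,v}a\in\nu_x\}.
\end{equation}
Since $A_{x,v}$ is symmetric, $N_0(L)$ is Lagrangian. By \eqref{E:transnormal}, the linear symplectic map $(x,v)\mapsto(x-v,v)$ takes $N_0(L)$ onto $N_1(L)$. So $N_1(L)$ is a closed Lagrangian submanifold as well.

\begin{lem}\label{L:tangent}
If a smooth function $h$ on $V\times V$ vanishes on $\hor$, then $Z_h$ is tangent to $N_0(L)$ and to $N_1(L)$ for every leaf $L$.
\end{lem}

\begin{proof}
Let $N$ be one of these submanifolds. As $h|_N=0$, the field $Z_h$ is $\omega$-orthogonal to $TN$. Since $N$ is Lagrangian, the $\omega$-orthogonal complement of $TN$ is $TN$.
\end{proof}

For a vertical field $X$, the lemma applies to $\scal{X(x),v}$ and, by \eqref{E:transnormal}, to $\scal{X(x+v),v}$. We will use each of these functions once.

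\subsection{Principal curvatures}
Principal curvatures can be read off from the way in which the above submanifolds intersect:

\begin{lem}\label{L:dimension}
Let $(x,v)\in\hor$, $L=L_x$ and $K=L_{x+v}$. Then the space $D=T_{(x,v)}N_0(L)\cap T_{(x,v)}N_1(K)$ satisfies
\[
\dim D=\dim K+\dim\ker(1-A_{x,v}).
\]
\end{lem}

\begin{proof}
The map $\sigma(a,b)=a+b$ sends $N_1(K)$ to $K$, hence $D$ to $T_{x+v}K$. We determine the image and the kernel of $\sigma|_D$.

For a vertical field $X$, let $h$ be the function $(z,w)\mapsto\scal{X(z+w),w}$. By Lemma \ref{L:tangent} we have $Z_h(x,v)\in D$, and the chain rule gives $\sigma(Z_h(x,v))=X(x+v)$. Therefore $\sigma(D)=T_{x+v}K$.

By \eqref{E:tangent}, a vector $(a,-a)$ is tangent to $N_0(L)$ at $(x,v)$ if and only if $a\in\ker(1-A_{x,v})$. It remains to see that it is then also tangent to $N_1(K)$. Since $N_0(L)$ is Lagrangian, we have
\[
0=\omega\big((a,-a),Z\big)=\scal{a,\sigma(Z)}\qquad\text{for all } Z\in D.
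\]
Thus $a\in\nu_{x+v}$, and the whole line $s\mapsto(x+sa,v-sa)$ lies in $N_1(K)$. So the kernel of $\sigma|_D$ is isomorphic to $\ker(1-A_{x,v})$.
\end{proof}

We can now compare any two points of a leaf.

\begin{prop}\label{P:transport}
If $x$ and $y$ lie in the same leaf, then there is a linear isometry $T:\nu_x\to\nu_y$ such that, for all $v\in\nu_x$,
\[
y+Tv\in L_{x+v}\qquad\text{and}\qquad \tr A_{y,Tv}=\tr A_{x,v}.
\]
\end{prop}

\begin{proof}
For a vertical field $X$, the function $(z,w)\mapsto\scal{X(z),w}$ has the Hamiltonian field $\big(X(z),-(d_zX)^*w\big)$. Its flow is complete, covers the flow of $X$, and is linear in $w$. By Lemma \ref{L:tangent}, this flow preserves all the submanifolds $N_0(L)$ and $N_1(L)$. Composing finitely many such flows, we get a diffeomorphism $\Phi$ of $V\times V$ which maps each of these submanifolds onto itself and satisfies $\Phi(x,v)=(y,Tv)$ for all $v\in V$, where $T$ is linear and invertible.

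Since $\Phi$ preserves $N_0(L_x)$, we have $T\nu_x=\nu_y$. Let $v\in\nu_x$. Since $\Phi$ preserves $N_1(L_{x+v})$, we have $y+Tv\in L_{x+v}$. Each leaf lies in a sphere around the origin, so $|y+tTv|=|x+tv|$ for all $t$, and hence $|Tv|=|v|$.

Finally, $d\Phi$ maps the space $D$ of Lemma \ref{L:dimension} at $(x,v)$ onto the corresponding space at $(y,Tv)$, and the leaves $L$ and $K$ are the same for both points. Thus
\[
\dim\ker(1-A_{x,v})=\dim\ker(1-A_{y,Tv}).
\]
Replacing $v$ by $v/\lambda$, we see that every $\lambda\neq0$ has the same multiplicity as an eigenvalue of the two symmetric operators $A_{x,v}$ and $A_{y,Tv}$. So their traces agree.
\end{proof}

\subsection{The maximum principle}
Let $B\subset V$ be the closed unit ball, and let $R$ be the compact set of all pairs $(x,y)\in B\times B$ with $y\in L_x$.

\begin{proof}[Proof of Theorem \ref{T:harmonic}]
Fix $\epsilon>0$ and put $f(z)=u(z)+\epsilon|z|^2$. Choose $(x,y)\in R$ at which $f(x)-u(y)$ is maximal. We claim that $|x|=|y|=1$.

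Otherwise $L=L_x=L_y$ lies in the interior of $B$. The restriction $f|_L$ has a maximum at $x$, and $u|_L$ has a minimum at $y$. Therefore $\xi=\nabla f(x)$ lies in $\nu_x$, $\eta=\nabla u(y)$ lies in $\nu_y$, and
\begin{equation}\label{E:along}
\Delta^Lf(x)\le0\le\Delta^Lu(y).
\end{equation}
Take $T$ from Proposition \ref{P:transport}. For $v\in\nu_x$ and small $t$, the pair $(x+tv,y+tTv)$ belongs to $R$. So $f(x+tv)-u(y+tTv)$ has a local maximum at $t=0$, which gives
\begin{equation}\label{E:across}
\scal{\xi,v}=\scal{\eta,Tv}\qquad\text{and}\qquad\nabla^2f(x)(v,v)\le\nabla^2u(y)(Tv,Tv).
\end{equation}
As $T$ is an isometry, the first relation says that $\eta=T\xi$. Hence $\tr A_{x,\xi}=\tr A_{y,\eta}$. Now write out \eqref{E:laplace} for $f$ at $x$ in an orthonormal basis $e_i$ of $\nu_x$, and for $u$ at $y$ in the basis $Te_i$. Comparing the terms by means of \eqref{E:along} and \eqref{E:across}, we obtain
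\[
2(n+1)\epsilon=\Delta f(x)\le\Delta u(y)=0 .
\]
This contradiction proves the claim.

Since $u|_{\sphere^n}$ is basic, the maximum equals $\epsilon$. Thus $u(x')-u(y')\le\epsilon$ for all $(x',y')\in R$. Letting $\epsilon\to0$ and exchanging $x'$ and $y'$, we get $u(x')=u(y')$.
\end{proof}

\section{Harmonic basic polynomials}
Recall that every continuous function on $\sphere^n$ has a continuous extension to $B$ which is harmonic, and hence real analytic, in the interior \cite[Chapter 1]{ABR}.

\begin{prop}\label{P:separate}
If $p,q\in\sphere^n$ lie in different leaves, then $P(p)\neq P(q)$ for some basic homogeneous harmonic polynomial $P$ on $V$.
\end{prop}

\begin{proof}
Let $u$ be the harmonic extension of the basic function $\dist(\cdot,L_p)|_{\sphere^n}$. Its Taylor terms at the origin,
\[
P_m(x)=\frac1{m!}\,\frac{d^m}{dt^m}\Big|_{t=0}u(tx),
\]
are homogeneous harmonic polynomials. They are basic, because for $y\in L_x$ Theorem \ref{T:harmonic} gives $u(tx)=u(ty)$ for all small $t\ge0$. If $P_m(p)=P_m(q)$ for all $m$, then the analytic function $u(tp)-u(tq)$ vanishes identically on $(-1,1)$. Letting $t\to1$ yields $\dist(q,L_p)=0$, a contradiction.
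\end{proof}

It remains to select finitely many of these polynomials.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\mathcal P$ consist of $|x|^2$ and all basic homogeneous harmonic polynomials. By Proposition \ref{P:separate} and homogeneity, the common zero set in $V\times V$ of the polynomials $P(x)-P(y)$, $P\in\mathcal P$, is $\{(x,y):y\in L_x\}$. By Hilbert's basis theorem, the ideal generated by these differences is generated by finitely many of them, say by those coming from $\rho_1,\ldots,\rho_k\in\mathcal P$. Then $\rho=(\rho_1,\ldots,\rho_k)$ satisfies $\rho(x)=\rho(y)$ if and only if $y\in L_x$. So every leaf is a fiber of $\rho:V\to\RR^k$. The induced map $\sphere^n/\fol\to\RR^k$ is a continuous injection of a compact space into a Hausdorff space, hence a homeomorphism onto its image.
\end{proof}

\begin{rem}
The regularity of averaging, which is the main tool in \cite{LR}, now follows as a consequence. Averaging over the leaves is the orthogonal projection of $L^2(\sphere^n)$ onto the subspace $E=L^2(\sphere^n/\fol)$, in which the continuous basic functions are dense. Let $\pi_m$ be the orthogonal projection onto the spherical harmonics of degree $m$. For a continuous basic function $f$, the function $\pi_mf$ is the restriction of the $m$-th Taylor term of its harmonic extension \cite[Chapter 5]{ABR}, so it is basic by Theorem \ref{T:harmonic}. Thus the self-adjoint operator $\pi_m$ preserves $E$ and commutes with averaging. Polynomials on $\sphere^n$ are characterized by the vanishing of $\pi_mf$ for large $m$, and smooth functions by the rapid decay of $\|\pi_mf\|_{L^2}$. Hence averaging preserves both classes.
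\end{rem}

\begin{thebibliography}{MR20}

\bibitem[ABR]{ABR}
S.~Axler, P.~Bourdon and W.~Ramey, \emph{Harmonic function theory}, 2nd ed., Graduate Texts in Mathematics 137, Springer, 2001.

\bibitem[AC]{AC}
B.~Andrews and J.~Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem[AR]{AR}
M.~M. Alexandrino and M.~Radeschi, \emph{Isometries between leaf spaces}, Geom. Dedicata \textbf{174} (2015), 193--201.

\bibitem[AT]{AT}
M.~M. Alexandrino and D.~T\"oben, \emph{Equifocality of a singular Riemannian foliation}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3271--3280.

\bibitem[Bre]{Bre}
S.~Brendle, \emph{Two-point functions and their applications in geometry}, Bull. Amer. Math. Soc. \textbf{51} (2014), 581--596.

\bibitem[DK]{DK}
H.~Derksen and G.~Kemper, \emph{Computational invariant theory}, 2nd ed., Springer, 2015.

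\bibitem[FKM]{FKM}
D.~Ferus, H.~Karcher and H.~F. M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. \textbf{177} (1981), 479--502.

\bibitem[GW]{GW}
D.~Gromoll and G.~Walschap, \emph{Metric foliations and curvature}, Progress in Mathematics 268, Birkh\"auser, 2009.

\bibitem[LMR]{LMR}
S.~Lin, R.~A.~E. Mendes and M.~Radeschi, \emph{Manifold submetries from compact homogeneous spaces}, arXiv:2512.16606.

\bibitem[LR]{LR}
A.~Lytchak and M.~Radeschi, \emph{Algebraic nature of singular Riemannian foliations in spheres}, J. Reine Angew. Math. \textbf{744} (2018), 265--273; arXiv:1504.04039.

\bibitem[LT]{LT}
A.~Lytchak and G.~Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. \textbf{85} (2010), 117--139.

\bibitem[Mol]{Mol}
P.~Molino, \emph{Riemannian foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem[MR19]{MR19}
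R.~A.~E. Mendes and M.~Radeschi, \emph{A slice theorem for singular Riemannian foliations, with applications}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4931--4949.

\bibitem[MR20]{MR20}
R.~A.~E. Mendes and M.~Radeschi, \emph{Laplacian algebras, manifold submetries and the Inverse Invariant Theory Problem}, Geom. Funct. Anal. \textbf{30} (2020), 536--573.

\bibitem[M\"un]{Mun}
H.~F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren}, Math. Ann. \textbf{251} (1980), 57--71.

\bibitem[NS]{NS}
H.~Nahari and T.~Strobl, \emph{Singular Riemannian foliations and $\mathcal I$-Poisson manifolds}, arXiv:2210.17306.

\bibitem[Rad]{Rad}
M.~Radeschi, \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. \textbf{24} (2014), 1660--1682.

\end{thebibliography}

\end{document}
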